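\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}}
\newcommand{\Ln}{\widetilde{\mathcal{L}}_n}
\newcommand{\kb}{\bar\kappa}
\newcommand{\Wc}{\mathcal{W}}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\title{Sharp risk bounds for binary classification\\ with corrupted labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a linear classifier in $\R^d$ is fitted to $n$ points by unpenalized empirical risk minimization, flipping each label with a small probability $\rho$ regularizes the fit. Lee and Barber showed that a suitable $\rho$ gives excess risk $O((d\log n/n)^{1/4})$. Under the same assumptions, we improve the exponent to $1/2$ and find, up to constants, the smallest $\rho$ for which any guarantee is possible. Outside a polylogarithmic range of dimensions, we determine the worst-case excess risk up to constants at every $\rho$ above this threshold, and show that the best choice of $\rho$ is minimax optimal, even among linear classifiers trained on the clean labels. When $d=n^a$ with $0<a<1$, the optimal rate is $(d/n)^{1/2}(\log n)^{-1/4}$.
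\end{abstract}

\section{Introduction}
Suppose that we wish to predict a label $Y\in\{\pm1\}$ from features $X\in\R^d$, and that we fit a linear rule by minimizing a convex loss on $n$ training points. If the classes are nearly separable, the minimizer can be badly overconfident, or can fail to exist. \citet{LB} observed that random errors in the training labels remove this difficulty, because they penalize large coefficients. In this paper we ask how much corruption is needed for this effect, and how accurate the resulting classifier is.

\subsection{Setting and notation}
Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$. The observed label $\widetilde Y_i$ equals $-Y_i$ with probability $\rho\in[0,\frac12)$ and $Y_i$ otherwise, independently of everything else. We write $Z=X\widetilde Y$ and $Z_i=X_i\widetilde Y_i$. For a loss $\ell$ and a vector $w\in\R^d$, the true risk, the corrupted risk, and the corrupted empirical risk are
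\[\Lc(w)=\E\,\ell(YX^\top w),\qquad \Lt(w)=\E\,\ell(Z^\top w),\qquad \Ln(w)=\frac1n\sum_{i=1}^n\ell(Z_i^\top w).\]
Thus $\Lt(w)=(1-\rho)\Lc(w)+\rho\Lc(-w)$. We study the excess risk of the worst empirical minimizer,
\[\Delta=\sup\big\{\Lc(w):w\in\argmin\Ln\big\}-\inf_{w\in\R^d}\Lc(w),\]
with $\Delta=\infty$ if there is no minimizer. No model is assumed for $Y$ given $X$.

Our guarantees hold with probability $1-e^{-t}$, and are expressed through
\[\zeta=\frac{d+t}{n},\qquad \Lambda=\log\frac e\zeta,\qquad \tau=\frac{d/\Lambda+t}{n},\qquad \kappa=\tau\sqrt\Lambda=\frac{d/\sqrt\Lambda+t\sqrt\Lambda}{n}.\]
Throughout, we assume $d+t\le n$ and $t\ge\Lambda$. The second condition holds whenever $t\ge\log(en)$. In particular, $t=\max\{\alpha,1\}\log(en)$ covers the confidence level $1-n^{-\alpha}$ used by Lee and Barber.

We write $P$ for expectation over $Z$, $P_n$ for the average over $Z_1,\dots,Z_n$, $\B$ for the closed unit ball, and $x_\pm=\max\{\pm x,0\}$. The Gaussian width of a set $U$ is $\omega(U)=\E\sup_{u\in U}G^\top u$, where $G\sim\mathcal N(0,\mathbf I_d)$. The constants $c,C>0$, and those hidden in $\lesssim$ and $\asymp$, depend only on the constants in the assumptions below and may change from line to line.

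\subsection{Summary of questions and results}
Theorem~1 of \citet{LB} states that if $\rho\ge Cd\log n/n$, then with probability at least $1-n^{-\alpha}$,
\begin{equation}\label{eq:LB}
\Delta\le C'\Big[\rho^{1/2}+\rho^{-1/2}\sqrt{d\log n/n}\Big],
\end{equation}
with constants that also depend on $\alpha$. This bound is smallest when about $\sqrt{nd\log n}$ labels are flipped, and is then of order $(d\log n/n)^{1/4}$. We keep their assumptions and their estimator, and reach three conclusions.

First, {\bf the threshold for corruption is $\rho\asymp\tau$}. Above it, the minimizers exist and have norm $O(\rho^{-1/2})$. Below it, $\Delta$ can be infinite.

Second, {\bf above the threshold, the worst-case excess risk is of order $\rho^{1/2}+\rho^{-1/2}\kappa$}. The estimation term is thus roughly linear in $d/n$, and the best number of flipped labels is $n\kappa$, which is $d$ up to logarithmic factors when $t\asymp\log n$.

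Third, {\bf corruption is a rate-optimal regularizer}. The resulting rate $\sqrt\kappa$ cannot be improved by any method that outputs a linear rule.

The first conclusion and all lower bounds hold in every dimension. Our upper bounds match the other two conclusions except when $t\sqrt\Lambda<d<\Lambda^{28}$. In that range we prove them with $\kappa+d/n$ in place of $\kappa$, which leaves a factor of at most $C\Lambda^{1/4}$ in the optimized rate.

\subsection{Prior work}
Much of the work on random label noise treats it as an obstacle. \citet{LS} show that it can defeat convex losses, and \citet{Nat} and \citet{vR} design losses that resist it. The closest work to ours is \citet{LB}. From their proof we take the bound on the approximation error, and the idea of controlling the norm by comparing $w$ with $2w$.

Unpenalized logistic regression has been studied in detail since then. For Gaussian features and a probit or logistic model, see \citet{KvdG}, \citet{CLM}, and \citet{CM}. \citet{CLM} also allow misspecification. Under an additional two-dimensional margin condition, if the population minimizer has norm at most $B\ge e$, they obtain excess risk $O(\log^4(B)(d+Bt)/n)$ once $n\gtrsim\log^4(B)(Bd+B^2t)$. These results rely on curvature of the risk. Here the loss may be piecewise linear and the true risk need not have a minimizer. Theorem~\ref{thm:lower} shows that rates of order $d/n$ are not possible in this generality.

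Several of our tools come from high-dimensional probability. Lemma~\ref{lem:width} is close in spirit to results of \citet{Kl} and \citet{LN}, which say in different ways that few marginals of a random vector can have very light tails. Its proof isolates the linear term of a Hermite expansion, as in $K$-convexity arguments \citep{Pi}, and uses an elementary substitute for the Gaussian coupling of \citet{vH}. Lemma~\ref{lem:tilt} builds on the decomposition of a measure through a Gaussian channel \citep{El,EM}. The Bregman divergence at the population minimizer, which we use to localize, also plays a central role in \citet{CLY}.

\section{Main results}

\subsection{Intuition: near-optimal classifiers fluctuate little}
We begin with an informal explanation. The second term of~\eqref{eq:LB} comes from uniform convergence over a ball of radius $R\asymp\rho^{-1/2}$. However, a near-optimal vector can have norm $R$ only if its risk is of order $1/R$, since otherwise halving it would help. Its loss then has size about $R$ and mean about $1/R$, so the variance is about $1$ rather than $R^2$. This suggests an estimation error of $\sqrt{d/n}+Rd/n$.

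The logarithmic factors reflect the geometry of the near-optimal set. In most directions, the features have tails at least as heavy as Gaussian tails. Moving a near-optimal unit vector by much more than $\Lambda^{-1/2}$ in such a direction produces too many errors. The near-optimal directions therefore resemble a ball of radius $\Lambda^{-1/2}$, which explains the terms $d/\Lambda$ in $\tau$ and $d/\sqrt\Lambda$ in $\kappa$. The term $t\sqrt\Lambda$ arises because, with probability $e^{-t}$, the sample misses a mislabeled group of mass $t/n$ lying at distance $\sqrt\Lambda$ from the boundary.

\subsection{Results for the linear setting}
\subsubsection{Theoretical results}
Both of our assumptions are those of \citet{LB}.
\begin{assumption}\label{asm:ell}
The loss $\ell:\R\to[0,\infty)$ is convex, nonincreasing, and $L$-Lipschitz. There are $\gamma,c_1,c_2>0$ such that $\ell(-x)\ge\ell(0)+\gamma x$ and $\ell(x)\le c_1e^{-c_2x}$ for every $x\ge0$.
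\end{assumption}
\begin{assumption}\label{asm:X}
There are $a_0,a_1,a_2>0$ such that, for every unit vector $u$ and every $x>0$,
\[\E\, e^{a_0(X^\top u)^2}\le a_1\qquad\text{and}\qquad \E\, e^{-x|X^\top u|}\le a_2/x.\]
\end{assumption}
\noindent Examples are the logistic and hinge losses, and Gaussian features with bounded mean and covariance eigenvalues of constant order. Define
\[\kb=\begin{cases}\kappa,& d\ge\Lambda^{28},\\ \kappa+d/n,& d<\Lambda^{28}.\end{cases}\]
Note that $\kb\le2\kappa$ also when $d\le t\sqrt\Lambda$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{asm:ell} and~\ref{asm:X}, there are constants $C,C'$ such that the following holds. If $C\tau\le\rho<\frac12$, then with probability at least $1-e^{-t}$, the function $\Ln$ has a minimizer and
\[\Delta\le C'\Big[\rho^{1/2}+\rho^{-1/2}\,\kb\Big].\]
\end{theorem}

Since $\tau\le\zeta$ and $\kb\lesssim\zeta\sqrt\Lambda\lesssim\sqrt\zeta$, this implies~\eqref{eq:LB}. For $t\asymp\log n$ and any dimension, it gives $\Delta\lesssim\sqrt\rho$ as soon as $\rho\ge C(d+\log^{3/2}n)/n$. The choice $\rho\asymp\kb$ gives $\Delta\lesssim\sqrt{\kb}$. This rate is $n^{-1/2}(\log n)^{3/4}$ for fixed $d$, and $(d/n)^{1/2}(\log n)^{-1/4}$ for $d=n^a$ with fixed $a\in(0,1)$.

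Our second theorem, proved in Section~\ref{sec:lower}, gives the corresponding lower bounds. It excludes the degenerate case $\ell(0)=0$, in which $w=0$ is always optimal.

\begin{theorem}\label{thm:lower}
Let $\ell$ satisfy Assumption~\ref{asm:ell} with $\ell(0)>0$. There are universal constants $a_0,a_1,a_2$, and constants $c,C$ depending only on $\ell$, such that if $n\ge C(d+t)$, then in each case below some distribution satisfying Assumption~\ref{asm:X} gives the stated event probability greater than $e^{-t}$.
\begin{enumerate}
\item[(a)] For any $\rho\le c\tau$: the event $\Delta=\infty$.
\item[(b)] For any $\rho\in(0,\frac12)$: the event $\Delta\ge c\,[\rho^{1/2}+\rho^{-1/2}\kappa]$.
\item[(c)] For any estimator $\widehat w\in\R^d$, possibly randomized, based on the uncorrupted sample: the event $\Lc(\widehat w)-\inf\Lc\ge c\sqrt\kappa$.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:main}}
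We use three lemmas, proved in the appendix. The first says that directions in which a random vector is nearly bounded above form a set of small width.

\begin{lemma}\label{lem:width}
Let $V$ be a random vector satisfying Assumption~\ref{asm:X}, and let $h\ge0$ be a function of $V$ and possibly other variables, with $\E h\lesssim1$. Suppose that $U\subset\B$ and that $\E(V^\top u-h)_+\lesssim e^{-\Lambda/5}$ for all $u\in U$. Then
\begin{equation}\label{eq:width}
\omega(U')\lesssim\sqrt{d/\Lambda}+r\sqrt\Lambda\qquad\text{for every $U'\subset U$ of diameter at most $r$.}
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:norm}
Let $R=C_0\rho^{-1/2}$ for a sufficiently large constant $C_0\ge1$. Under the conditions of Theorem~\ref{thm:main}, with probability at least $1-e^{-t}/2$, the function $\Ln$ has a minimizer and all its minimizers lie in $R\B$.
\end{lemma}

\begin{lemma}\label{lem:conc}
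Suppose that Assumption~\ref{asm:X} holds, that $\Lambda\ge C$, and that $U\subset\B$ satisfies~\eqref{eq:width}. Let $f\ge0$ be nonincreasing and $1$-Lipschitz with $f(0)\lesssim1$, and put $f_u=f(Z^\top u)$. If $\eta\ge\kb$ and $Pf_u\le\eta$ for all $u\in U$, then with probability at least $1-e^{-t}/10$,
\[\sup_{u\in U}|(P_n-P)f_u|\lesssim\sqrt{\eta\kb}.\]
\end{lemma}

We also need some basic estimates. By Assumption~\ref{asm:X} and Jensen's inequality, $\E|X^\top u|\asymp1$ for unit vectors $u$. Each observed label has conditional probability at least $\rho$, so
\begin{equation}\label{eq:basic}
P(Z^\top w)_-\ge c\rho\norm w,\qquad P\ell(|Z^\top w|)\le c_1Pe^{-c_2|Z^\top w|}\le C/\norm w.
\end{equation}
Assumption~\ref{asm:ell} gives, for all $x\in\R$,
\begin{equation}\label{eq:loss}
\ell(2x)-\ell(x)\ge\gamma x_--\ell(|x|),\qquad \ell(x)\lesssim x_-+e^{-c_2|x|}.
\end{equation}
Finally, for any $1$-Lipschitz $f$, the process $\sqrt n(P_n-P)f(Z^\top u)$ has sub-Gaussian increments in $u$ and vanishes at $u=0$. Talagrand's comparison inequality \citep[Theorems 8.5.5 and 8.6.1]{Ver} therefore shows that, for fixed $U\subset\B$, with probability at least $1-e^{-t}/10$,
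\begin{equation}\label{eq:tal}
\sup_{u\in U}|(P_n-P)f(Z^\top u)|\lesssim\frac{\omega(U)+\sqrt t}{\sqrt n}.
\end{equation}

\paragraph{Reduction to the corrupted risk.}
By~\eqref{eq:basic} and~\eqref{eq:loss}, $\Lt(2w)>\Lt(w)$ whenever $\norm w=R/2$. By convexity, $\Lt$ has a minimizer $w_*\in R\B$.

Shrinking a longer vector to norm $\rho^{-1/2}$ does not increase the loss at negative margins, so by~\eqref{eq:basic} it raises $\Lc$ by at most $C\sqrt\rho$. For $\norm w\le\rho^{-1/2}$ we have $\Lt(w)-\Lc(w)=\rho[\Lc(-w)-\Lc(w)]\lesssim\sqrt\rho$. Hence $\Lt(w_*)\le\inf\Lc+C\sqrt\rho$, and for every $w$,
\[\Lc(w)-\inf\Lc\le2\big[\Lt(w)-\inf\Lc\big]\le2\big[\Lt(w)-\Lt(w_*)\big]+C\sqrt\rho.\]
Set $\eps=A(\rho^{1/2}+\rho^{-1/2}\kb)$, where $A$ is a large constant. It suffices to show that, on the event of Lemma~\ref{lem:norm} and one further event of probability at least $1-e^{-t}/10$, every minimizer $w$ of $\Ln$ has $\Lt(w)-\Lt(w_*)\lesssim\eps$.

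By~\eqref{eq:tal}, $\sup_{R\B}|\Ln-\Lt|\lesssim R\sqrt\zeta$. This is enough if $\rho\ge\sqrt\zeta$, or if $\zeta$ exceeds a constant $\zeta_0$. We may therefore assume $\rho\le\sqrt\zeta$ and $\zeta\le\zeta_0$, with $\zeta_0$ chosen after $A$. Since $\rho\ge\tau\ge\zeta/\Lambda$, we then have
\[\eps\le A(\zeta^{1/4}+C\Lambda\sqrt\zeta)\le\zeta^{1/5}.\]
In the rest of the proof, constants do not depend on $A$. Define
\[\Wc=\{w\in R\B:\Lt(w)\le\Lt(w_*)+\eps\},\qquad b=1+\max_{w\in\Wc}\norm w\le2R,\qquad U=\Wc/b.\]

\paragraph{The risk is small on $\Wc$.}
We claim that
\begin{equation}\label{eq:small}
\Lt(w)\lesssim1/b+\eps\qquad\text{for all }w\in\Wc.
\end{equation}
If $b\le2$, this follows from $\Lt(w_*)\le\ell(0)$. Otherwise take $w\in\Wc$ of norm $b-1$. Since $\Lt(w)-\Lt(w/2)\le\eps$, the first inequality in~\eqref{eq:loss} and~\eqref{eq:basic} give $P(Z^\top w)_-\lesssim1/b+\eps$. The second inequality in~\eqref{eq:loss} then gives $\Lt(w_*)\le\Lt(w)\lesssim1/b+\eps$, and the claim follows.

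\paragraph{The set $U$ has small width.}
Subdifferentiation commutes with expectation, so there is a measurable choice $g(Z)\in\partial\ell(Z^\top w_*)\subset[-L,0]$ with $\E[g(Z)Z]=0$. For $w\in\Wc$, write $x=Z^\top w$, $x_*=Z^\top w_*$, and
\[D=\ell(x)-\ell(x_*)-g(Z)(x-x_*)\ge0.\]
Then $\E D=\Lt(w)-\Lt(w_*)\le\eps$, and $D\ge\ell(x)+|g(Z)|x-C(1+|x_*|)$. Put $V=Z$ if $|g(Z)|\ge\gamma/2$, and $V=-Z$ otherwise. Using $\ell\ge0$ in the first case and $\ell(x)\ge\gamma x_-$ in the second, we get
\[D\ge\tfrac\gamma2\big(V^\top w-C(1+|x_*|)\big)_+.\]
The vector $V$ satisfies Assumption~\ref{asm:X}. Lemma~\ref{lem:width}, with $h=C(1+|x_*|)/b$, shows that $U$ satisfies~\eqref{eq:width}.

\paragraph{Conclusion.}
By~\eqref{eq:small}, Lemma~\ref{lem:conc} applies to $f(x)=\ell(bx)/(Lb)$ with $\eta=C(1/b+\eps)/b+\kb$. Since $\sqrt{\kb}\le\eps/A$ and $R\kb\lesssim\eps/A$, it gives
\[\sup_{\Wc}|\Ln-\Lt|\lesssim\sqrt{\kb}+\sqrt{\eps R\kb}+R\kb\lesssim\eps/\sqrt A.\]
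Choose $A$ so that the left side is less than $\eps/2$. Then $\Ln(w)>\Ln(w_*)$ for every $w\in R\B$ with $\Lt(w)=\Lt(w_*)+\eps$. If a minimizer of $\Ln$ lay in $R\B\setminus\Wc$, the segment joining it to $w_*$ would contain such a point, contradicting convexity. All minimizers therefore lie in $\Wc$, which proves the theorem.\qed

\section{Lower bounds}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. The condition $n\ge C(d+t)$ allows us to take $\Lambda$, and hence $t$, larger than any constant chosen in the proof.

\subsection{The construction}
We specify the law of $XY$, and let $Y$ be a fair sign independent of $XY$. Let $\xi$ be uniform on $[1,2]$, and let $g\sim\mathcal N(0,\mathbf I_{d-1})$. For $q\in[0,\frac14]$, let $Q$ be the distribution under which
\[XY=\begin{cases}(\xi,g)&\text{with probability }1-p-q,\\ q\cdot(\xi,g)&\text{with probability }q,\\ (-s\xi,g')&\text{with probability }p.\end{cases}\]
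Here $g$ and $g'$ are independent of $\xi$, and the parameters depend on which term of $\tau$ is larger.
\begin{itemize}
\item {\em Case I: $t\ge d/\Lambda$.} Take $p=t/(8n)$, $s=\sqrt\Lambda$, and $g'=g$.
\item {\em Case II: $t<d/\Lambda$, so that $d>\Lambda^2$.} Take $p=10^{-4}d/n$ and $s=1/(4\sqrt\Lambda)$. For a unit vector $\theta\in\R^{d-1}$, let $g'$ have the law of $g$ conditioned on $\theta^\top g\ge3$.
\end{itemize}
In both cases $ps\asymp\kappa$. Let $Q_0$ be the same distribution with $p=0$. Under $Q_0$ we have $\inf\Lc=0$. Since $Q\ge(1-2p)Q_0$ as measures,
\begin{equation}\label{eq:transfer}
Q^n\ge e^{-t/2}Q_0^n\qquad\text{in Case I.}
\end{equation}

These distributions satisfy Assumption~\ref{asm:X} with universal constants. The first condition holds with $a_0=1/8$, because $pe^{s^2}\lesssim1$ and the density of $g'$ is at most a constant times that of $g$. The second holds because, for unit $u$, the variable $YX^\top u$ has density at most $C(1+p/s)\lesssim1$.

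The second component of $Q$ penalizes short vectors. With $c_3=\ell(0)/(4L)$, Jensen's inequality gives, under both $Q$ and $Q_0$,
\begin{equation}\label{eq:short}
\Lc(w)\ge q\ell(0)/2\qquad\text{if }\norm w\le c_3/q.
\end{equation}
The third component penalizes long vectors. Call $w=(w_1,v)$ {\em uninformed} if we are in Case I, or if $|\theta^\top v|\le\norm v/4$. Under $Q$,
\begin{equation}\label{eq:long}
\Lc(w)\ge\gamma\,\E(YX^\top w)_-\ge c\kappa\norm w\qquad\text{for uninformed }w.
\end{equation}
Indeed, if $w_1\le\norm v$, the first component alone contributes $c\norm w$. Otherwise $w_1\ge\norm w/\sqrt2$, and $v^\top g'\le0$ with probability at least $c$. In Case II, this last event occurs whenever $\theta^\top g'\le4$ and the part of $v^\top g'$ orthogonal to $\theta$ is at most $-\norm v$.

In Case II, draw $\theta$ uniformly from the sphere. The Kullback--Leibler divergence of $Q^n$ from its version with $g'=g$ is at most $7np$. For fixed $v$, we have $\PP\{|\theta^\top v|>\norm v/4\}\le2e^{-(d-1)/32}$. Fano's inequality thus gives, for any estimator,
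\begin{equation}\label{eq:fano}
\PP\{\widehat w\text{ is uninformed}\}\ge1-\frac{7np+\log2}{(d-1)/32-\log2}\ge0.9.
\end{equation}

We need two upper bounds on the best risk. Taking $w=(C\Lambda,0)$ shows that
\begin{equation}\label{eq:inf}
\inf\Lc\lesssim q+\Lambda\kappa\qquad\text{under }Q.
\end{equation}
For the second bound, let $Q'=Q_0$ and $w^\circ=(B/q)(1,0)$ in Case I, and let $Q'=Q$ and $w^\circ=(B/q)(1,s\theta)$ in Case II, where $B\ge1$. In Case II the third component has positive margin, and $\xi+s\theta^\top g\ge\frac12$ except on a Gaussian tail of probability at most $e^{-2\Lambda}$. Using $\ell(x)\lesssim1/x$ for $x>0$, we get $\Lc(w^\circ)\lesssim q/B+p+(B/q)e^{-2\Lambda}$ under $Q'$. Since $\tau\ge\zeta/\Lambda$, for each fixed $\delta>0$ we can choose a constant $B$ such that, for large $\Lambda$,
\begin{equation}\label{eq:comp}
\Lc(w^\circ)\le\delta q\qquad\text{under $Q'$, provided that $q\gtrsim\sqrt\tau$.}
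\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
\paragraph{Part (a).}
Suppose that some $u$ satisfies $Z_i^\top u>0$ for all $i$, while $\E(YX^\top u)_->0$. If $w$ minimizes $\Ln$, then so does $w+\lambda u$ for every $\lambda>0$, and its true risk tends to infinity with $\lambda$. Hence $\Delta=\infty$ whether or not a minimizer exists.

In Case I, use $Q$ with $q=0$. For small $c$ we have $\rho\le t/(8n)$. With probability at least $e^{-t/2}$, no label is flipped and no point comes from the third component, and then $u=(1,0)$ is as required.

In Case II, use $Q_0$ with $q=0$. Then $Z_i=(\sigma_i\xi_i,g_i)$, where $\sigma_i=-1$ marks a flip and the $g_i$ are independent standard Gaussian vectors. Put $b_i=\frac12-\sigma_i\xi_i$. By the minimax theorem, some $v$ with $\norm v\le s$ satisfies $g_i^\top v\ge b_i$ for all $i$ unless
\[\min_{\lambda\ge0,\,\norm\lambda=1}\ \max_{\norm v\le s}\ \sum_i\lambda_i(g_i^\top v-b_i)<0.\]
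By Gordon's min-max inequality \citep[Theorem 3]{TOH}, this event has probability at most
\[2\,\PP\big\{s\norm{G'}\le\norm{(b-sG)_+}\big\},\]
where $G\in\R^n$ and $G'\in\R^{d-1}$ are independent standard Gaussian vectors. For small $c$ and large $\Lambda$,
\[\E\norm{(b-sG)_+}^2\le ns^2e^{-2\Lambda}+7\rho n\le s^2d/40.\]
Also $\norm{G'}>\sqrt d/2$ with probability at least $0.9$. By Markov's inequality, a suitable $v$ exists with probability at least $0.6$. After a small perturbation to ensure $v\ne0$, the vector $u=(1,v)$ is as required.

\paragraph{Part (b).}
By part (a), we may assume $\rho\gtrsim\tau$. First suppose that $\rho\le c_4\kappa$, for a small constant $c_4$. Apply~\eqref{eq:comp} with $\delta=\ell(0)/100$ and $q=B'\sqrt\rho$. For a large constant $B'$, under $Q'$ we have
\[\Lt(w^\circ)\le\delta q+C\rho B/q\le2\delta q.\]
Let $I$ index the sample points from the second component. By Markov's and Chebyshev's inequalities, with probability at least $0.7$,
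\[\Ln(w^\circ)\le q\ell(0)/5,\qquad |I|\ge qn/2\ge d,\qquad \Big\|\frac1{|I|}\sum_{i\in I}Z_i\Big\|\le8q.\]
On this event, Jensen's inequality gives $\Ln(w)\ge\frac q2\ell(8q\norm w)\ge q\ell(0)/4$ for $\norm w\le c/q$. No such $w$ is a minimizer.

Now use~\eqref{eq:transfer} in Case I, and apply~\eqref{eq:fano} to the minimizer of least norm in Case II. Under $Q$ (for some $\theta$), with probability greater than $e^{-t}$, either there is no minimizer or there is an uninformed one of norm at least $c/q$. By~\eqref{eq:long} and~\eqref{eq:inf},
\[\Delta\ge c\kappa/q-C(q+\Lambda\kappa)\gtrsim\rho^{-1/2}\kappa\ge\rho^{1/2},\]
provided that $c_4$ is small and $\Lambda$ is large.

If instead $\rho>c_4\kappa$, it suffices to prove $\Delta\gtrsim\sqrt\rho$. Since $\kappa=\tau\sqrt\Lambda$, Lemma~\ref{lem:norm} applies. Under $Q_0$ with $q=\min\{c_3/C_0,\frac14\}\sqrt\rho$, it shows that with probability at least $1-e^{-t}$ every minimizer satisfies~\eqref{eq:short}, and so $\Delta\gtrsim\sqrt\rho$.

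\paragraph{Part (c).}
In Case I, take $q=c_5\sqrt\kappa$ with $c_5$ small. If $\norm{\widehat w}\le c_3/q$ with probability at least $\frac12$ under $Q_0$, then~\eqref{eq:short} gives the claim. Otherwise, by~\eqref{eq:transfer}, $\norm{\widehat w}>c_3/q$ with probability at least $e^{-t/2}/2>e^{-t}$ under $Q$. The claim then follows from~\eqref{eq:long} and~\eqref{eq:inf}.

In Case II, take $q=\sqrt\kappa$. By~\eqref{eq:short} and~\eqref{eq:long}, every uninformed vector has risk at least $c_6q$ for a constant $c_6>0$. By~\eqref{eq:comp} with $\delta=c_6/2$, we have $\inf\Lc\le c_6q/2$. The claim follows from~\eqref{eq:fano}.\qed

\section{Discussion}
Flipping about $d$ labels, up to logarithmic factors, is enough to regularize a linear classifier. Outside the range $t\sqrt\Lambda<d<\Lambda^{28}$, no penalty or correction of the loss gives a better worst-case rate. These are statements about the whole class of distributions in Assumption~\ref{asm:X}, and faster rates are possible under the stronger conditions reviewed above.

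Within that range, our results determine the threshold $\tau$, and the order $\sqrt\rho$ of the risk for $\rho\ge C\kb$, but they do not determine the logarithmic factor in the minimax rate. We expect $\sqrt\kappa$ to be correct there too. The exponent $28$ comes from Lemma~\ref{lem:tilt}, and we have not tried to optimize it. It would also be of interest to find the corresponding rates when the corruption probability depends on the features.

\begin{thebibliography}{99}
\bibitem[Boucheron et al.(2005)]{BBL} S. Boucheron, O. Bousquet, and G. Lugosi. Theory of classification: a survey of some recent advances. {\em ESAIM: Probability and Statistics}, 9:323--375, 2005.
\bibitem[Carmon et al.(2024)]{CLY} D. Carmon, R. Livni, and A. Yehudayoff. The sample complexity of ERMs in stochastic convex optimization. In {\em AISTATS}, 2024.
\bibitem[Chardon et al.(2024)]{CLM} H. Chardon, M. Lerasle, and J. Mourtada. Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137, 2024.
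\bibitem[Chen and Mazumdar(2026)]{CM} J. Chen and A. Mazumdar. Minimax optimal estimator and improved error rate for the MLE in logistic regression with Gaussian design. arXiv:2608.17260, 2026.
\bibitem[El Alaoui and Montanari(2021)]{EM} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. arXiv:2109.00709, 2021.
\bibitem[Eldan(2018)]{El} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530, 2018.
\bibitem[Hsu et al.(2012)]{HKZ} D. Hsu, S. M. Kakade, and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. {\em Electronic Communications in Probability}, 17(52), 2012.
\bibitem[Klartag(2015)]{Kl} B. Klartag. Super-Gaussian directions of random vectors. arXiv:1512.03282, 2015.
\bibitem[Kuchelmeister and van de Geer(2023)]{KvdG} F. Kuchelmeister and S. van de Geer. Finite sample rates for logistic regression with small noise or few samples. arXiv:2305.15991, 2023.
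\bibitem[Lata{\l}a and Nayar(2020)]{LN} R. Lata{\l}a and P. Nayar. Hadamard products and bounds on moments of random vectors. {\em Advances in Mathematics}, 375, 2020.
\bibitem[Lee and Barber(2022)]{LB} Y. Lee and R. F. Barber. Binary classification with corrupted labels. {\em Electronic Journal of Statistics}, 16:1367--1392, 2022. Numbering follows arXiv:2106.09136.
\bibitem[Long and Servedio(2010)]{LS} P. M. Long and R. A. Servedio. Random classification noise defeats all convex potential boosters. {\em Machine Learning}, 78:287--304, 2010.
\bibitem[Natarajan et al.(2013)]{Nat} N. Natarajan, I. S. Dhillon, P. Ravikumar, and A. Tewari. Learning with noisy labels. In {\em NIPS}, 2013.
\bibitem[Pisier(1989)]{Pi} G. Pisier. {\em The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press, 1989.
\bibitem[Thrampoulidis et al.(2015)]{TOH} C. Thrampoulidis, S. Oymak, and B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. In {\em COLT}, 2015.
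\bibitem[van Handel(2025)]{vH} R. van Handel. On the subgaussian comparison theorem. arXiv:2512.18588, 2025.
\bibitem[van Rooyen et al.(2015)]{vR} B. van Rooyen, A. K. Menon, and R. C. Williamson. Learning with symmetric label noise: the importance of being unhinged. In {\em NIPS}, 2015.
\bibitem[Vershynin(2018)]{Ver} R. Vershynin. {\em High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:width}}
We may assume that $U'$ is finite and $r\le2$. We may also assume $\Lambda\le d$, since $\omega(U')\le r\sqrt d$. The plan is to choose a point of $U'$ that is nearly independent of $V$, yet positively correlated with it.

Fix $u_0\in U'$. Let $u(g)$ maximize $g^\top u$ over $U'$, and put $v(g)=u(g)-u_0$, so that $\norm{v(g)}\le r$. The matrix $A=\E[v(G)G^\top]$ is the Hessian at zero of the convex function $x\mapsto\E\max_{u\in U'}(G+x)^\top u$. In a suitable orthonormal basis it is therefore diagonal, with entries $r\ge\lambda_1\ge\dots\ge\lambda_d\ge0$. Its trace is $\omega(U')$.

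We first couple $V$ with a standard Gaussian vector. Fix a small constant $\delta\le\frac12$ and generate signs $S_1,\dots,S_d$ in order. Put $m_i=\E[V_i\mid S_{<i}]$ and $\sigma_i=\operatorname{sign}(V_i-m_i)$, and draw $S_i$ so that
\[\E[S_i\mid V,S_{<i}]=\delta\big(\sigma_i-\E[\sigma_i\mid S_{<i}]\big).\]
Then the $S_i$ are independent fair signs, and $\E[V_iS_i]=\delta\,\E|V_i-m_i|$. The mutual information between $V$ and $S_{\le k}$ is at most $4\delta^2k$. Let $e$ be a unit vector in the direction of $\E[V\mid S_{\le k}]$. Jensen's inequality and the Donsker--Varadhan inequality give
\[\sum_{i\le k}\E m_i^2\le\E\big\|\E[V\mid S_{\le k}]\big\|^2\le\E(V^\top e)^2\le\frac{4\delta^2k+\log a_1}{a_0}.\]
Since $\E|V_i|\ge c$, for small $\delta$ we obtain $\sum_{i\le k}\E[V_iS_i]\ge ck-C$ for every $k$. Set $G_i=S_i|G_i'|$, where $G'$ is an independent standard Gaussian vector. Then $G$ is standard Gaussian, and summation by parts yields
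\[\E[V^\top AG]=\sqrt{2/\pi}\sum_i\lambda_i\E[V_iS_i]\ge c\,\omega(U')-Cr.\]

Now let $\alpha^2=\Lambda/(20d)$ and $G_\alpha=\alpha G+\sqrt{1-\alpha^2}\,G''$, with $G''$ another independent standard Gaussian vector. Averaging $v(G_\alpha)$ over $G''$ multiplies the Hermite component of $v$ of degree $k$ by $\alpha^k$. The component of degree one is $AG$. Since $\norm{\E V}\lesssim1$ and $\E\norm V^2\lesssim d$, we get
\begin{equation}\label{eq:corr}
\E[V^\top u(G_\alpha)]\ge c\alpha\,\omega(U')-C-C\alpha^2r\sqrt d.
\end{equation}

On the other hand, the law of $((V,h,G),G_\alpha)$ has a density with respect to the product of its two marginals, and the second moment of this density is $(1-\alpha^2)^{-d}\le e^{\Lambda/10}$. For fixed $u\in U$,
\[\E(V^\top u-h)_+^2\le\big[\E(V^\top u-h)_+\big]^{1/2}\big[\E|V^\top u|^3\big]^{1/2}\lesssim e^{-\Lambda/10}.\]
By Cauchy--Schwarz, $\E(V^\top u(G_\alpha)-h)_+\lesssim1$, so the left side of~\eqref{eq:corr} is at most $C$. Hence $\omega(U')\lesssim1/\alpha+\alpha r\sqrt d$, which is~\eqref{eq:width}.\qed

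\subsection{Proof of Lemma~\ref{lem:norm}}
We use four events, each of probability at least $1-e^{-t}/10$. We first show that
\begin{equation}\label{eq:neg}
P_n(Z^\top u)_-\ge c\rho\qquad\text{for all unit vectors }u.
\end{equation}
By~\eqref{eq:tal}, $|(P_n-P)(Z^\top u)_-|\le C_1\sqrt\zeta$ for all $u\in\B$. In view of~\eqref{eq:basic}, this proves~\eqref{eq:neg} outside the set $U_0$ of unit vectors with $P(Z^\top u)_-\le2C_1\sqrt\zeta$. Lemma~\ref{lem:width} with $V=-Z$ and $h=0$ gives $\omega(U_0)\lesssim\sqrt{n\tau}$, since $t\ge\Lambda$.

We may generate the corruption by placing each index in a set $I$ with probability $2\rho$, and replacing the labels in $I$ by fair signs. Then $|I|\ge\rho n$ except with probability $e^{-\rho n/4}$. Conditionally on $I$, apply~\eqref{eq:tal} to these points. Uniformly over $u\in U_0$,
\[\frac1{|I|}\sum_{i\in I}(Z_i^\top u)_-\ge\tfrac12\E|X^\top u|-C\sqrt{\tau/\rho}\ge c,\]
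provided that $\rho/\tau$ is large enough. This proves~\eqref{eq:neg}.

Next, the sets $S=\{z:\ell(|z^\top w|)>x\}$ are slabs, which form a class of VC dimension $O(d)$. The relative deviation inequality \citep[Theorem 5.1]{BBL} gives $P_n(S)\le2P(S)+C\zeta\Lambda$ for all of them. Integrate over $x\in[0,\ell(0)]$, and note that $\zeta\Lambda\lesssim\sqrt{\zeta/\Lambda}\le\sqrt\rho$. This gives $P_n\ell(|Z^\top w|)\lesssim1/\norm w+\sqrt\rho$ for all $w$. By~\eqref{eq:loss} and~\eqref{eq:neg}, whenever $\norm w=R/2$,
\[\Ln(2w)-\Ln(w)\ge c\rho R-C/R-C\sqrt\rho>0,\]
if $C_0$ is large. The lemma follows by convexity along rays.\qed

\subsection{Proof of Lemma~\ref{lem:conc}}
The proof is by chaining. Sub-Gaussian tails alone lead to the bound with $\kappa+d/n$. To remove the term $d/n$, we need the following two lemmas, proved in the next subsections.

\begin{lemma}\label{lem:tilt}
Suppose that $Z$ satisfies Assumption~\ref{asm:X}, $\Lambda\ge C$, and $d\ge\Lambda^{28}$. Every finite set $T\subset\B$ with $|T|\ge e^{d/\Lambda}$ carries a probability measure $\pi$ such that $\sum_u\pi(u)^2\le\frac12$ and, with probability at least $1-Ce^{-4\Lambda}$ over $Z$,
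\[\frac{d^2}{d\theta^2}\log\int e^{\theta Z^\top u}\,d\pi(u)\le C\qquad\text{for all }|\theta|\le\Lambda.\]
\end{lemma}

\begin{lemma}\label{lem:one}
Let $\xi,\xi'$ be independent copies of a bounded random variable, and suppose that $\psi(\theta)=\log\E e^{\theta\xi}$ satisfies $\psi''\lesssim1$ on $[-\Lambda,\Lambda]$. Then for every nonnegative, nondecreasing, $1$-Lipschitz function $\phi$,
\[\E\big[e^{|\phi(\xi)-\phi(\xi')|}-1\big]\lesssim\E\phi(\xi)+e^{-2\Lambda}.\]
\end{lemma}

Let $H(r)$ be the logarithm of the smallest number of cells of diameter at most $r$ that partition $U$. A set $U'$ of diameter at most $r$ can be covered by $\exp(C\omega(U')^2/r^2)$ balls of radius $r/4$, by Sudakov's inequality. It can also be covered by $e^{Cd}$ such balls, by a volume bound. Thus~\eqref{eq:width} gives
\[H(r/2)-H(r)\lesssim\min\{d,\ d/(\Lambda r^2)+\Lambda\}.\]
Since $H(2)=0$, summing geometric series yields
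\begin{equation}\label{eq:ent}
\sum_{j\ge0}\sqrt{2^{-j}H(2^{-j})}\lesssim\sqrt{d/\sqrt\Lambda+\Lambda}.
\end{equation}

For $0<s\le\sqrt\Lambda$, note that $\eta/s\ge\tau\ge e^{-2\Lambda}$. Call $u,u'\in U$ {\em $s$-close} if $\norm{u-u'}\le s$ and
\[P\big[e^{|f_u-f_{u'}|/s}-1\big]\le C_1\eta/s,\]
where $C_1$ is a large constant. Let $M(s)$ be the logarithm of the smallest size of a subset of $U$ that contains a point $s$-close to each $u\in U$. We claim that
\begin{equation}\label{eq:M}
M(s)\le H(s/\sqrt\Lambda),\qquad\text{and}\qquad M(s)\le H(s)+d/\Lambda\quad\text{if }d\ge\Lambda^{28}.
\end{equation}

For the first bound, suppose that $\norm{u-u'}\le s/\sqrt\Lambda$, and put $g=|f_u-f_{u'}|/s$. Then $Pg\le2\eta/s$ and $Pe^{c\Lambda g^2}\le C$. Splitting according to whether $g$ exceeds a large constant, we get $P[e^g-1]\lesssim Pg+e^{-2\Lambda}\lesssim\eta/s$. So $u$ and $u'$ are $s$-close. The same argument gives
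\begin{equation}\label{eq:top}
P\big[e^{f_u/\sqrt\Lambda}-1\big]\lesssim\eta/\sqrt\Lambda.
\end{equation}

For the second bound, take any finite set of at least $e^{d/\Lambda}$ points in a cell of diameter at most $s$, and let $u_0$ be one of them. Apply Lemma~\ref{lem:tilt} to the image of this set under $u\mapsto(u_0-u)/s$, and draw $u,u'$ independently from the corresponding measure on the set. When $Z$ satisfies the conclusion of that lemma, apply Lemma~\ref{lem:one} conditionally on $Z$, with $\phi(x)=f(Z^\top u_0-sx)/s$. The remaining values of $Z$ contribute $O(e^{-2\Lambda})$, by Cauchy--Schwarz. Therefore
\[\E_{u,u'}P\big[e^{|f_u-f_{u'}|/s}-1\big]\lesssim\eta/s.\]
Since $u\ne u'$ with probability at least $\frac12$, two distinct points of the set are $s$-close. A maximal subset of the cell with no such pair thus has fewer than $e^{d/\Lambda}$ points, and this proves~\eqref{eq:M}.

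Now let $s_j=2^{-j}\sqrt\Lambda$. For each $j$ fix a set attaining $M(s_j)$, and let $u^{(j)}$ be a point of it that is $s_j$-close to $u$. Then
\[f_u=f_{u^{(0)}}+\sum_{j\ge0}\big(f_{u^{(j+1)}}-f_{u^{(j)}}\big),\]
both pointwise and in $L^1(P)$. By convexity, the $j$th increment $g$ satisfies $P[e^{|g|/(2s_j)}-1]\lesssim\eta/s_j$. Bernstein's inequality then gives, with probability at least $1-2e^{-x}$,
\[|(P_n-P)g|\lesssim\sqrt{\eta s_jx/n}+s_jx/n.\]
By~\eqref{eq:top}, the same holds for $f_{u^{(0)}}$ with $j=0$. Take a union bound with $x_j=M(s_j)+M(s_{j+1})+t+j+5$. With probability at least $1-e^{-t}/10$,
\[\sup_{u\in U}|(P_n-P)f_u|\lesssim\sqrt{\eta D/n}+D/n,\qquad\text{where }D=\Big(\sum_{j\ge0}\sqrt{s_jx_j}\Big)^2.\]
By~\eqref{eq:ent}, the first bound in~\eqref{eq:M} gives $D\lesssim d+\Lambda^{3/2}+t\sqrt\Lambda$, and the second gives $D\lesssim d/\sqrt\Lambda+\Lambda+t\sqrt\Lambda$. Since $t\ge\Lambda$, we have $D\lesssim n\kb$. The lemma follows because $\kb\le\eta$.\qed

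\subsection{Proof of Lemma~\ref{lem:tilt}}
We take $\pi$ to be a reweighted posterior distribution for a point of $T$ observed in Gaussian noise. Tilting by $\theta Z$ amounts to shifting the observation, and the noise hides most of the information that this shift carries about $Z$. We can then treat the tilted covariance matrix as nearly independent of $Z$.

We will use the quadratic form inequality of \citet{HKZ}. Together with $\norm{\E Z}\lesssim1$, it gives, for fixed $\Sigma\succeq0$ and $x\ge1$,
\begin{equation}\label{eq:quad}
\PP\big\{Z^\top\Sigma Z>C(\tr\Sigma+x\norm\Sigma_{\rm op})\big\}\le e^{-x}.
\end{equation}
Set
\[c_0=e^{-80}/16,\quad N=\lfloor(c_0d/\Lambda^3)^{2/5}\rfloor,\quad K=\Lambda^2N,\quad J=\Lambda^2\sqrt N,\quad \sigma^{-2}=\Lambda^2N^{3/2},\]
so that $K/\sqrt N=K^2\sigma^2=\Lambda\sqrt K=J$. Since $d\ge\Lambda^{28}$, we have $N\gtrsim\Lambda^{10}$ and $N\gtrsim d^{5/14}$. Hence
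\begin{equation}\label{eq:N}
\Lambda^2(\Lambda^3+\log d)\lesssim\sqrt N.
\end{equation}

\paragraph{Step 1: the measure.}
Let $v$ be uniform on $T$, and observe $v+\sigma g_1,v+\sigma g_2,\dots$, where the $g_i$ are independent standard Gaussian vectors. All of these variables are independent of $Z$. The posterior means $m_k$ of $v$ after $k$ observations form a martingale in $\B$. We may therefore fix $k\in[N,2N)$ with $\E\norm{m_{k+1}-m_k}^2\le1/N$. Put $\beta=k/\sigma^2$, so that $d/\Lambda\lesssim\beta\le2c_0d/\Lambda$, and let $O=\sigma^{-2}\sum_{i\le k}(v+\sigma g_i)$. Given $v$, the law of $O$ is $\mathcal N(\beta v,\beta\mathbf I_d)$. The posterior after $k$ observations is $\nu_O$, where
\[\nu_y(u)\propto\exp\big(y^\top u-\beta\norm u^2/2\big),\qquad u\in T.\]
Define
\[\Phi_y(x)=\log\int\cosh(Kx^\top u)\,d\nu_y(u),\qquad \mu_{y,v}(u)=\frac{e^{-\Phi_y(u-v)/J}\,\nu_y(u)}{W(y,v)},\]
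where $W(y,v)\le1$ is the normalizing constant. The function $\Phi_y$ is nonnegative, even, convex, and $K$-Lipschitz. We will take $\pi=\mu_{O,v}$ for a suitable realization of $(O,v)$.

Given $O$, draw $u$ from $\nu_O$ independently of $v$. Observe that $v-m_{k+1}=-\sigma(g_{k+1}-\bar g)$, where $\bar g$ is the conditional mean of $g_{k+1}$ given the first $k+1$ observations. By convexity and Jensen's inequality,
\begin{align*}
\E\Phi_O(u-v)&\le\E\Phi_O(2(v-m_k))\le2K\,\E\norm{m_{k+1}-m_k}+\E\Phi_O(4\sigma g_{k+1})\\
&\le2K/\sqrt N+8K^2\sigma^2=10J,
\end{align*}
where we used that $g_{k+1}$ is independent of $O$. By Markov's and Jensen's inequalities, $W(O,v)\ge e^{-40}$ with probability at least $\frac34$.

The mutual information between $v$ and $O$ is at most $\beta/2$. Fano's inequality gives
\[\E\sum_{u'}\nu_O(u')^2=\PP\{u=v\}\le\frac{\beta/2+\log2}{d/\Lambda}\le2c_0.\]
Thus, with probability at least $\frac12$,
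\begin{equation}\label{eq:pi}
W(O,v)\ge e^{-40},\qquad \pi\le e^{40}\nu_O,\qquad \sum_{u'}\pi(u')^2\le8c_0e^{80}=\tfrac12.
\end{equation}

\paragraph{Step 2: the covariance is small.}
Fix any $y$ and $v$. Let $\Sigma_{y,v}$ be the covariance matrix of $\mu=\mu_{y,v}$, and write $W=W(y,v)$. Since $\mu\le\nu_y/W$ and $J\ge1$, Jensen's inequality gives
\[\iint e^{\sqrt N|(u-v)^\top u'|}\,d\mu(u')\,d\mu(u)\le\int\Big(\frac{2e^{\Phi_y(u-v)}}{W}\Big)^{1/J}d\mu(u)\le\frac2{W^2}.\]
The second moment matrices of $u-v$ and of $u'$ both dominate $\Sigma_{y,v}$, so
\[\tr\Sigma_{y,v}^2\le\iint\big((u-v)^\top u'\big)^2\,d\mu\,d\mu\lesssim\frac{\log^2(e/W)}N.\]
Also $\tr\Sigma_{y,v}\le1$. Define the set
\[\mathcal E=\big\{(y,v,z):W(y,v)\ge e^{-C_2\Lambda^2},\ z^\top\Sigma_{y,v}z>C_4\big\}.\]
By~\eqref{eq:quad} and~\eqref{eq:N}, for any constants $C_2,C_3$ we can choose $C_4$ so that
\begin{equation}\label{eq:E}
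\PP\{(y,v,Z)\in\mathcal E\}\le e^{-C_3(\Lambda^3+\log d)}\qquad\text{for every fixed }(y,v).
\end{equation}
The constants $C_3$ and $C_2$ are chosen in Steps 3 and 4, independently of $C_4$.

\paragraph{Step 3: shifting the observation.}
Fix $|\theta|\le\Lambda$. Given $v$ and $Z$ with $\norm Z\le C\sqrt d$, the likelihood ratio of $O+\theta Z$ with respect to $O$ has second moment $e^{\theta^2\norm Z^2/\beta}\le e^{C\Lambda^3}$. By~\eqref{eq:E} and Cauchy--Schwarz,
\[\PP\big\{(O+\theta Z,v,Z)\in\mathcal E,\ \norm Z\le C\sqrt d\big\}\le e^{C\Lambda^3-C_3(\Lambda^3+\log d)/2}.\]
Let $\Theta$ be a grid in $[-\Lambda,\Lambda]$ with spacing $d^{-1/2}$, and take $C_3$ large. By a union bound, \eqref{eq:quad}, and Markov's inequality, with probability at least $1-3e^{-4\Lambda}$,
\begin{equation}\label{eq:good}
\norm Z\le C\sqrt d,\quad \int e^{a_0(Z^\top u)^2}d\nu_O(u)\le a_1e^{4\Lambda},\quad (O+\theta Z,v,Z)\notin\mathcal E\ \text{ for all }\theta\in\Theta.
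\end{equation}
We can therefore fix $(O,v)$ satisfying~\eqref{eq:pi} such that~\eqref{eq:good} holds with conditional probability at least $1-12e^{-4\Lambda}$. From now on, assume that it holds.

\paragraph{Step 4: the weights change little under the shift.}
Write $\xi(u)=Z^\top u$, and let $|\theta|\le\Lambda$. If $\lambda$ is a probability measure with $\lambda\le e^x\nu_O$, then
\begin{equation}\label{eq:mgf}
\Big|\log\int e^{\theta\xi}\,d\lambda\Big|\lesssim\Lambda\sqrt{x+\Lambda^2}.
\end{equation}
For the upper bound, use $\theta\xi\le\delta a_0\xi^2+\Lambda^2/(4\delta a_0)$ with $\delta=\Lambda/\sqrt{x+\Lambda^2}\le1$, followed by Jensen's inequality and~\eqref{eq:good}. The lower bound follows from $\int e^{\theta\xi}d\lambda\int e^{-\theta\xi}d\lambda\ge1$.

We have $\nu_{O+\theta Z}\propto e^{\theta\xi}\nu_O$. For $u\in T$, let $\lambda(u')\propto\cosh(K(u-v)^\top u')\,\nu_O(u')$, so that $\lambda\le e^{2K}\nu_O$. Then~\eqref{eq:mgf} gives
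\[\big|\Phi_{O+\theta Z}(u-v)-\Phi_O(u-v)\big|=\Big|\log\int e^{\theta\xi}d\lambda-\log\int e^{\theta\xi}d\nu_O\Big|\lesssim\Lambda\sqrt K=J.\]
The weights $e^{-\Phi/J}$ thus change by a bounded factor. It follows that $\mu_{O+\theta Z,v}$ is within a constant factor of the tilted measure $\pi_\theta\propto e^{\theta\xi}\pi$. Moreover, by~\eqref{eq:pi} and~\eqref{eq:mgf}, for a suitable constant $C_2$,
\[W(O+\theta Z,v)\ge c\,W(O,v)\,\frac{\int e^{\theta\xi}d\pi}{\int e^{\theta\xi}d\nu_O}\ge e^{-C_2\Lambda^2}.\]
For $\theta\in\Theta$, the last condition in~\eqref{eq:good} now gives
\[\operatorname{Var}_{\pi_\theta}(\xi)\lesssim Z^\top\Sigma_{O+\theta Z,v}Z\le C_4.\]
Since $|\xi|\le C\sqrt d$, moving $\theta$ by $d^{-1/2}$ changes $\pi_\theta$ by a bounded factor. The variance bound therefore holds for all $|\theta|\le\Lambda$, and this variance is the second derivative in the statement.\qed

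\subsection{Proof of Lemma~\ref{lem:one}}
Choose a constant $b\ge1$ with $\psi''\le b^2/2$ on $[-\Lambda,\Lambda]$. Put $x_\theta=\psi'(\theta)$ and $B=b^2+b+1$. Chebyshev's inequality under the tilted law gives
\begin{equation}\label{eq:cheb}
\E e^{\theta(\xi-x_\theta)}\le2e^{\theta b}\,\PP\{|\xi-x_\theta|\le b\},\qquad0\le\theta\le\Lambda.
\end{equation}

Suppose first that $\phi(x_1)\ge B$. Since $x_1-x_0\le b^2/2$, we have $\phi\ge1$ on $[x_0-b,\infty)$, and so $\E\phi(\xi)\ge\frac12$. The claim follows from $\E e^{|\xi-\xi'|}\le2e^{\psi(1)+\psi(-1)}\lesssim1$.

Otherwise, let $\theta$ be the largest number in $[1,\Lambda]$ with $\phi(x_\theta)\le B$. Since $|\phi(\xi)-\phi(\xi')|\le\max\{\phi(\xi),\phi(\xi')\}$, it suffices to bound $\E[e^{\phi(\xi)}-1]$. When $\xi\le x_\theta+b+2$, the value $\phi(\xi)$ is bounded, so $e^{\phi(\xi)}-1\lesssim\phi(\xi)$. When $\xi>x_\theta+b+2$, we have $\phi(\xi)\le C+\theta(\xi-x_\theta-b-2)$. By~\eqref{eq:cheb}, this event contributes at most
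\[Ce^{-2\theta}\,\PP\{|\xi-x_\theta|\le b\}.\]
If $\theta=\Lambda$, this is $O(e^{-2\Lambda})$. If $\theta<\Lambda$, then $\phi(x_\theta)=B$, so $\phi\ge1$ on $[x_\theta-b,x_\theta+b]$ and the probability is at most $\E\phi(\xi)$.\qed

\end{document}
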